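\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calW}{\mathcal{W}}

\title{\Large A Short Analysis of Greedy for Online Steiner Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Online Steiner Forest, $k$ pairs of vertices of a weighted graph arrive one at a time. The greedy algorithm joins each pair by a shortest path in a metric in which earlier connections are free. The \emph{contraction} of a pair is its original distance divided by what greedy pays for it. Bamas, Drygala and Maggiori [SODA 2022] proved that, under each of three rules for updating the metric, the pairs of contraction below $\alpha$ cost $O(\log k\cdot(\log\alpha+\log\log k))$ times the optimum.

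We give a short, self-contained proof of this theorem, for all three rules and every $\alpha$. A random walk along the optimal forest and one use of Jensen's inequality bound each cost class by a difference of two values of a single function. These differences telescope. No dual solution, recharging or recursion is needed.

As a by-product we obtain a short proof of the recent $O(\log k\log\log k)$ bound of Gholami, Hajiaghayi, Hajiaghayi and Jabbarzade for arbitrary instances.
\end{abstract}

\section{Introduction}

The Steiner Forest problem asks for a cheapest subgraph of a weighted graph $G=(V,E,w)$ that connects each of $k$ given pairs of \emph{terminals}. In its online version, each pair must be connected before the next one is known, and purchases are final. Imase and Waxman \cite{IW} showed that every algorithm has competitive ratio $\Omega(\log k)$, already for Steiner Tree, and that greedy attains this ratio in that special case. For Steiner Forest, Westbrook and Yan \cite{WY} bounded the ratio of greedy by $O(\sqrt{k}\log k)$, and Awerbuch, Azar and Bartal \cite{AAB} improved the bound to $O(\log^2k)$.

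\paragraph{Previous work on Steiner Forest.}
Berman and Coulston \cite{BC} reached the ratio $O(\log k)$ with an algorithm that is not greedy. Two papers on greedy itself are closest to ours. Bamas, Drygala and Maggiori \cite{BDM} introduced contraction and proved the theorem that we reprove here. Gholami, Hajiaghayi, Hajiaghayi and Jabbarzade \cite{GHHJ} then showed that, when all purchased edges become free (Rule~1 below), the competitive ratio of greedy is $\Theta(\log k\log\log k)$. Their upper bound contains the Rule~1 case of the theorem of \cite{BDM}. Both proofs take several stages, which we recall in Subsection~\ref{sec:tech}.

\paragraph{Further related work.}
Gupta and Kumar \cite{GK} gave a greedy constant-factor approximation for the offline problem. Long, Mahabadi, Sarkar and Tarnawski \cite{LMST} obtained a constant competitive ratio when logarithmic amortized recourse is allowed.

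\subsection{Our results}

\paragraph{Definition of the greedy algorithm.}
We follow the model of \cite{BDM}. Greedy maintains $G$ together with a growing set of zero-length edges, called \emph{shortcuts}. When a pair $p=\{s,t\}$ arrives, greedy chooses a shortest simple $s$--$t$ path in this graph and pays its length $c(p)$. It then adds shortcuts by one of three rules, fixed in advance.
\begin{description}
\item[Rule 1.] Join every two consecutive vertices of the path.
\item[Rule 2.] Join $s$ to $t$.
\item[Rule 3.] Among the vertices of the path, keep $s$, $t$ and the endpoints of earlier pairs. Join every two consecutive kept vertices.
\end{description}

\paragraph{Our main result.}
Let $d$ be the distance in $G$ and let $\OPT$ be the weight of an optimal Steiner forest. The \emph{contraction} of $p=\{s,t\}$ is $d(s,t)/c(p)$, or $\infty$ if $c(p)=0$. We write $\log$ for the logarithm in base $2$. Our contribution is a new proof of the following theorem.

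\begin{theorem}[Main theorem of \cite{BDM}, with explicit constants]\label{thm:main}
Let $\alpha\ge1$. Under each of the three rules, the total that greedy pays for the pairs of contraction at most $\alpha$ is at most
\[
16\,\log(2k)\,\bigl\lceil\log\bigl(20\alpha\log(8k)\bigr)\bigr\rceil\cdot\OPT .
\]
For $k\ge4$ this is $O(\log k)\cdot(\log\alpha+\log\log k)\cdot\OPT$.
\end{theorem}

Our proof also replaces everything in the upper bound of \cite{GHHJ} that comes after its initial reduction. This gives the next theorem, which is stated there for Rule~1. Its Rule~3 case contains the other two theorems of \cite{BDM}.

\begin{theorem}[\cite{GHHJ} for Rule 1]\label{thm:general}
Under Rule 1 or Rule 3, greedy is $O(\log k\log\log k)$-competitive.
\end{theorem}

Theorem~\ref{thm:general} does not extend to Rule~2, under which greedy can pay $\Omega(\log^2k)\cdot\OPT$. So the dependence on $\alpha$ cannot be dropped from Theorem~\ref{thm:main}.

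Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main} and relies on nothing that follows it. Section~\ref{sec:general} proves Theorem~\ref{thm:general}, Section~\ref{sec:open} states an open problem, and Appendix~\ref{sec:appendix} gives the example for Rule~2.

\subsection{Our Techniques}\label{sec:tech}

\paragraph{Previous techniques.}
Consider the \emph{cost class} of pairs for which greedy pays between $r$ and $2r$, and join the two ends of each by a zero-length link. Awerbuch, Azar and Bartal observed that no short cycle passes through a link. Moore's bound then shows that the class costs $O(\log k)\cdot\OPT$. The difficulty is to avoid paying this amount for each of the $\log k$ relevant classes.

In \cite{BDM}, the instance is first put into a canonical form within a more general online problem. Dual balls are then placed, deleted and resized while costs are moved between pairs, and the remaining pairs are handled by induction on instances cut out by the balls. In \cite{GHHJ}, the optimal forest is modified from one scale to the next. Sparse zones are peeled off, the dense core is replaced by a cheaper subgraph, and greedy's payments are charged to the savings.

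\paragraph{Our new approach.}
We treat each class on its own. Start at a random point of an Euler tour of the optimum, walk forward for a distance $r/4$, and toss a coin at each link to decide whether to take it. The more the class costs, the more coins are tossed. As there are no short cycles, different outcomes end far from one another. As the contraction is small, they typically end within distance $R=O(\alpha r\log k)$ of the start. So an expensive class forces balls of radius $R$ to hold many more terminals than balls of radius $r/4$. Over all radii together, the number of terminals in a ball can only grow by a factor $2k$, and each range of radii is used by only $O(\log(R/r))$ classes. This accounts for the two factors in the theorem.

The ingredients have precedents. Applying convexity to a stationary random walk is the method of Alon, Hoory and Linial \cite{AHL} for the irregular Moore bound; see \cite{BR} for an entropy version and \cite{KN} for such walks on metric graphs. Bodwin's analysis of light spanners \cite{Bod} uses walkers who swap places along an Euler tour, together with a dispersion lemma. Telescoping logarithms of ball sizes is familiar from Seymour \cite{Sey} and from Fakcharoenphol, Rao and Talwar \cite{FRT}. What is new, to our knowledge, is Lemma~\ref{lem:scale}, which combines these ideas into a local form of Moore's bound that can be summed over the classes.

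\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Subsection~\ref{sec:notation} defines the potential $\Phi$. Subsection~\ref{sec:prelim} states the bound for one cost class and deduces the theorem from it. Subsections~\ref{sec:routes} and~\ref{sec:random} prove that bound.

\subsection{Notation}\label{sec:notation}

We regard the edges of $G$ as line segments, so that $d$ is defined between interior points as well. Let $B(x,\rho)$ be the open ball of radius $\rho$ around $x$ in this metric.

Fix an optimal forest $F$. We may assume $\OPT>0$. For each tree of $F$ of positive weight, take an Euler tour that traverses every edge twice, and view the tour as a directed circle. Let $C$ be the disjoint union of these circles. Its length is $L=2\,\OPT$. Every point of $C$ lies over a point of $G$, and distances and balls always refer to $G$. For $x\in C$ and $\rho>0$, put
\[
n(x,\rho)=\max\bigl\{1,\ \text{number of terminals in }B(x,\rho)\bigr\},
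\qquad
\Phi(\rho)=\int_C\log n(x,\rho)\,dx .
\]
There are at most $2k$ terminals, so $0\le\Phi(\rho)\le L\log(2k)$. Finally, let $h=\lceil\log(20\alpha\log(8k))\rceil$.

\subsection{Reduction to a single cost class}\label{sec:prelim}

The \emph{link} of a pair is a new edge of length zero between its endpoints. The following definition collects the properties of a cost class that we need.

\begin{definition}\label{def:adm}
Let $r>0$. A finite sequence $Q$ of pairs of terminals is \emph{$(r,\alpha)$-admissible} if every pair $\{s,t\}$ in it satisfies the following:
\begin{enumerate}
\item[(a)] $s$ and $t$ are at distance at least $r$ in $G$ with the links of the earlier pairs of $Q$ added;
\item[(b)] $d(s,t)\le2\alpha r$;
\item[(c)] each of $s$ and $t$ lies in a tree of $F$ of weight at least $r$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:scale}
If $Q$ is $(r,\alpha)$-admissible and $R=2^h\cdot r/4$, then
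\[
\frac{r\,|Q|}{4}\le\Phi(R)-\Phi(r/4).
\]
\end{lemma}

Suppose that $Q_j$ is $(2^j,\alpha)$-admissible, possibly empty, for each $j$ in a finite interval of integers. The lemma gives
\begin{equation}\label{eq:sum}
\sum_j2^j|Q_j|\ \le\ 4\sum_j\bigl(\Phi(2^{j-2+h})-\Phi(2^{j-2})\bigr)\ \le\ 8h\log(2k)\cdot\OPT,
\end{equation}
because the terms in each residue class modulo $h$ telescope to at most $L\log(2k)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Q_j$ list, in order of arrival, the pairs of contraction at most $\alpha$ with $2^j\le c(p)<2^{j+1}$. We check that $Q_j$ is $(2^j,\alpha)$-admissible. Under every rule, the endpoints of each earlier pair are at distance zero in greedy's metric when $p=\{s,t\}$ arrives. So the distance in (a) is at least $c(p)\ge2^j$. For (b), we have $d(s,t)\le\alpha\,c(p)\le2\alpha\cdot 2^j$. For (c), the tree of $F$ containing $s$ and $t$ weighs at least $d(s,t)\ge c(p)\ge2^j$. By \eqref{eq:sum}, these pairs cost at most $\sum_j2^{j+1}|Q_j|\le16h\log(2k)\cdot\OPT$.
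\end{proof}

\subsection{Routes along the optimal forest}\label{sec:routes}

Fix an $(r,\alpha)$-admissible sequence $Q$, and let $G_Q$ be $G$ with the links of all pairs of $Q$ added.

\begin{observation}[\cite{AAB}]\label{obs:girth}
A closed walk in $G_Q$ that uses some link exactly once has length at least $r$.
\end{observation}

\begin{proof}
The walk contains a simple cycle through that link. Among the pairs whose links lie on this cycle, take the last one in $Q$. The rest of the cycle joins its endpoints using only $G$ and earlier links, so it has length at least $r$ by (a).
\end{proof}

For each pair of $Q$, put two \emph{marks} on $C$, one over each endpoint. Marks that fall on the same point are ordered arbitrarily and regarded as separated by arcs of length zero. A \emph{route} moves forward along $C$. When it arrives at a mark, we say that it \emph{meets} the corresponding pair. It then has two options: to leave from the same mark, or to take the link and leave from the other mark of the pair. Either option counts as a single meeting. Every route traces a walk of the same length in $G_Q$.

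\begin{lemma}\label{lem:once}
Between two meetings with the same pair, a route has length at least $r$.
\end{lemma}

\begin{proof}
Passing to an innermost repetition, we may assume that the pairs met in between differ from this pair and from one another. The route leaves from a mark of the pair and arrives at a mark of the pair. If the two marks differ, add their link. We get a closed walk that uses each link at most once. If it uses a link, Observation~\ref{obs:girth} applies. Otherwise it goes around a whole Euler tour, which has length at least $2r$ by (c).
\end{proof}

In particular, a route of length $r/4$ meets each pair at most once. From now on we ignore the finitely many points of $C$ that are marks or from which a route of length $r/4$ can end at a mark. For any other $x\in C$, let $\calW(x)$ be the set of routes of length $r/4$ that start at $x$. For $W\in\calW(x)$, let $y_W$ be its last point and $K_W$ the number of pairs it meets.

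\begin{lemma}\label{lem:pack}
We have $\displaystyle\sum_{W\in\calW(x)}2^{-K_W/2}\,n(y_W,r/4)\le n(x,R)$.
\end{lemma}

\begin{proof}
We first show that the balls $B(y_W,r/4)$ are pairwise disjoint. Two different routes $W,W'$ part at some pair $\{s,t\}$, say with $W$ leaving from $s$ and $W'$ from $t$. Follow $W$ from $s$ to $y_W$, a shortest path in $G$ to $y_{W'}$, then $W'$ backwards to $t$, and finally the link to $s$. By Lemma~\ref{lem:once}, this closed walk uses that link exactly once. Observation~\ref{obs:girth} gives $r\le r/4+d(y_W,y_{W'})+r/4$. So $d(y_W,y_{W'})\ge r/2$, and the balls are disjoint.

Next, (b) gives $d(x,y_W)\le r/4+2\alpha rK_W$. Since $R\ge5\alpha r\log(8k)$, it follows that
\begin{equation}\label{eq:inside}
B(y_W,r/4)\subseteq B(x,R)\qquad\text{whenever }K_W\le2\log(8k).
\end{equation}

If some route in $\calW(x)$ meets no pair, it is the only route, and \eqref{eq:inside} proves the lemma. Otherwise $K_W\ge1$ for all $W$. Each ball $B(y_W,r/4)$ then contains the terminal from which $W$ last left, so $n(y_W,r/4)$ is exactly the number of terminals in it. By disjointness and \eqref{eq:inside}, the routes with $K_W\le2\log(8k)$ contribute at most $n(x,R)/\sqrt2$ to the sum. By disjointness again, the other routes contribute at most $2k/(8k)=1/4$. The lemma follows, as $n(x,R)\ge1$ and $1/\sqrt2+1/4<1$.
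\end{proof}

\subsection{Proof of Lemma \ref{lem:scale} using a random route}\label{sec:random}

Choose $x\in C$ uniformly, and independently toss one fair coin for each pair of $Q$. Follow the route in $\calW(x)$ that, at each meeting, takes the link exactly when the coin of that pair shows heads. Let $y$ be its last point and $K$ the number of pairs it meets.

\emph{First fix the coins.} For each pair showing heads, cut $C$ at its two marks and reconnect crosswise, so that the arc entering either mark is continued by the arc leaving the other. Every arc still has one predecessor and one successor. We therefore get a new family of directed circles of total length $L$. By Lemma~\ref{lem:once}, those that contain a mark have length at least $r$. The route simply advances by $r/4$ along its new circle. This rotation preserves the uniform distribution, and the route arrives at each of the $2|Q|$ marks with probability $(r/4)/L$. Hence
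\begin{equation}\label{eq:stat}
y\text{ is uniform on }C\qquad\text{and}\qquad\E[K]=\frac{r\,|Q|}{2L}.
\end{equation}

\emph{Now fix $x$ instead.} By Lemma~\ref{lem:once}, a route $W\in\calW(x)$ prescribes $K_W$ different coins, so it is followed with probability $2^{-K_W}$. Lemma~\ref{lem:pack} thus says that
\[
\E\bigl[\,2^{K/2}\,n(y,r/4)\bigm|x\,\bigr]\le n(x,R).
\]
Take logarithms, apply Jensen's inequality, and average over $x$:
\[
\tfrac12\,\E[K]+\E[\log n(y,r/4)]\le\E[\log n(x,R)].
\]
Multiplying by $L$ and using \eqref{eq:stat}, we get $r|Q|/4+\Phi(r/4)\le\Phi(R)$. This proves Lemma~\ref{lem:scale} and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

We replace most requests by pairs of nearby terminals and apply \eqref{eq:sum} to these pairs. The replacement, with its component labels and far endpoints, is a streamlined version of the reduction in \cite{GHHJ}.

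Scale the weights so that $\OPT=1$. Let $\{s_i,t_i\}$ be the $i$th pair, let $c_i$ be its cost, and put $\ALG=\sum_ic_i$. Let $d_i$ be greedy's metric after step $i$, with $d_0=d$. Set $J=\lceil\log(2k)\rceil$ and $\alpha=12J^2$.

\paragraph{Labels.}
Let $H_i$ be the graph on $V$ formed by the shortcuts of the first $i$ steps, without repetitions. In this graph we give a shortcut $\{u,v\}$ the weight $d(u,v)$. Under Rules 1 and 3, the shortcuts of a step split the chosen path into pieces, and each piece is either a single old shortcut or a path in $G$. Hence $w(H_k)\le\ALG$.

Initially every vertex has its own label. Step $i$ merges some components of $H_{i-1}$ into one component, which contains $s_i$ and $t_i$. Among the merged components, let $A_i$ be one with the most terminals, counting all terminals of the instance. The new component inherits the label $\lambda_i$ of $A_i$, and the other labels are retired. Let $H^\lambda$ be the last component to carry the label $\lambda$.

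A component with an edge has between $2$ and $2k$ terminals, and this number at least doubles in a merge that retires its label. So each shortcut lies in at most $J$ of the graphs $H^\lambda$, and
\begin{equation}\label{eq:labels}
\sum_\lambda w(H^\lambda)\le J\cdot\ALG .
\end{equation}

\paragraph{Replacing the pairs.}
Fix $r\in\{2^{-1},\dots,2^{-J}\}$ and consider only the steps $i$ with $2r\le c_i<4r$. As $A_i$ has diameter zero in $d_{i-1}$, some $u_i\in\{s_i,t_i\}$ satisfies $d_{i-1}(u_i,A_i)\ge r$. For each label $\lambda$, treat the steps with $\lambda_i=\lambda$ as follows.
\begin{itemize}
\item If $w(H^\lambda)\le2\alpha r$, then step $i$ produces the pair $\{s_i,t_i\}$.
\item Otherwise, cut an Euler tour of a spanning tree of $H^\lambda$ into at most $3w(H^\lambda)/(2\alpha r)$ stretches of length at most $2\alpha r$. Assign each step $i$ to a stretch containing $u_i$. The first step $j$ assigned to a stretch produces nothing. Each later step $i$ assigned to it produces $\{u_i,u_j\}$. Note that $u_j\in A_i$, because the component labelled $\lambda$ only grows.
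\end{itemize}
The endpoints of the pair produced by step $i$ are at distance at least $r$ in $d_{i-1}$, at distance zero in $d_i$, and at distance at most $2\alpha r$ in $d$. Each of them belongs to a request of cost at least $2r$, and so to a tree of $F$ of weight at least $r$. Hence the produced pairs, ordered by step, form an $(r,\alpha)$-admissible sequence.

\paragraph{Summing the costs.}
By \eqref{eq:sum}, the steps that produce a pair cost at most $32h\log(2k)$ over all $r$. For each of the $J$ values of $r$, \eqref{eq:labels} shows that the steps that produce nothing cost at most
\[
4r\cdot\frac{3J\cdot\ALG}{2\alpha r}=\frac{\ALG}{2J}.
\]
Since $c_i\le\OPT=1$, every step that was not considered for any $r$ costs less than $2^{1-J}\le1/k$. Altogether $\ALG\le32h\log(2k)+\ALG/2+1$. As $h=O(\log\log k)$, the theorem follows.\qed

\section{Open Problems and Future Directions}\label{sec:open}

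Theorem~\ref{thm:general} is tight for Rule~1 by \cite{GHHJ}. For Rule~2, Appendix~\ref{sec:appendix} shows that Theorem~\ref{thm:main} is tight at $\alpha=k$, since the pairs of contraction above $k$ cost at most $\OPT$ in total. We leave open whether $\log k\cdot\log\alpha$ is the right order for Rule~2 throughout the range $\log k\le\alpha\le k$.

\appendix
\section{A lower bound of $\Omega(\log^2k)$ for Rule 2}\label{sec:appendix}

Like the lower bound of \cite{GHHJ}, this example uses a random matching. Choose $s_1,t_1,\dots,s_k,t_k$ independently and uniformly in $[0,1]$. Let $G$ be the path through these points in increasing order, with Euclidean lengths, so that $\OPT\le1$.

Under Rule~2, the path for the $i$th pair traverses some $m\ge0$ distinct shortcuts $(a_1,b_1),\dots,(a_m,b_m)$, each of which is an earlier pair with an orientation. Its length is at least
\[
|s_i-a_1|+|b_1-a_2|+\dots+|b_m-t_i|.
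\]
There are at most $(2i)^m$ such sequences. For a fixed sequence, the $m+1$ terms are independent and have densities bounded by $2$. Their sum is therefore at most $\rho$ with probability at most $(2\rho)^{m+1}/(m+1)!$. For $\rho=(\ln i)/(4i)$, a union bound shows that the cost $c_i$ of the pair satisfies
\[
\Pr[c_i\le\rho]\le\sum_{m\ge0}(2i)^m\frac{(2\rho)^{m+1}}{(m+1)!}\le\frac{e^{4i\rho}}{2i}=\frac12 .
\]
The expected cost of greedy is thus at least $\sum_{i\le k}(\ln i)/(8i)=\Omega(\log^2k)$, and some instance costs at least this much.

\end{document}
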